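# Exact accumulation of correlated bosons in a double well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest population that one well of a double well acquires in the course of time is determined exactly within the two-site Bose-Hubbard model. The formula holds for any number $N$ of bosons, any pure initial state and any transcendental ratio of interaction to tunneling, and it is an upper bound at all other ratios. An accumulation of particles beyond the initial population was reported earlier for three and five weakly interacting bosons with a population difference of unity. It is shown here to occur, at all transcendental ratios, for every Fock state with unequal, nonzero populations. For large $N$ the effect is macroscopic at every fixed nonzero population difference. In particular, one excess boson drives the fraction in its well up to $3/4$ throughout the range of interactions below the mean field bifurcation.

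## 1 Introduction

Cold atoms in a double well allow tunneling to be followed in real time, both for condensates [1] and for single atoms and pairs [2]. The standard description is the two-site Bose-Hubbard model (BHM) [3]. Its mean field limit gives Josephson oscillations and self-trapping [4], while the quantum model adds collapses and revivals.

One may expect a well prepared with an excess of particles to hold its largest population at the start, as it does without interactions. Dutta *et al.* [5] found numerically that this can fail. At weak coupling, the fraction in one well rises from $2/3$ to about $0.85$ for three bosons, and from $3/5$ to nearly $4/5$ for five. They saw no such *accumulation* for four bosons, for larger population differences or at strong coupling. They therefore associated it with odd $N$ and a difference of unity.

Collapses and revivals in this model have been studied perturbatively [6], numerically for several Fock states [7] and semiclassically [8,9]. Commensurability of the levels was analysed for two bosons in [10]. Recently, Bardin *et al.* [11] used the nondegeneracy of the spectrum to prove that the imbalance cannot stay self-trapped forever at finite $N$. These works do not determine how far the population can move over all times.

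Here we answer this question. We prove that the imbalance has positive matrix elements between all energy eigenstates of opposite parity, and that the level spacings are generically independent over the rationals. Together these facts give the exact range of the population. The use of Kronecker's theorem with a transcendental parameter is borrowed from work on state transfer in graphs [12,13]. To our knowledge, the two facts themselves and the resulting formulas are new.

The paper is arranged as follows. Section 2 introduces the model and proves the two facts. Section 3 gives the maximal population and applies it to Fock states. Admixtures of states are treated in Section 4 and the limit of large $N$ in Section 5.

## 2 The Bose-Hubbard model and its energy eigenstates

As in [5], the Hamiltonian is

$$\hat H=-J(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)+\frac U2(\hat a_1^{\dagger2}\hat a_1^2+\hat a_2^{\dagger2}\hat a_2^2)+V\hat n_1\hat n_2 ,\tag{1}$$

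where $J>0$ and the labels 1, 2 denote the left and right wells. Introduce a spin of length $j=N/2$ with

$$S_x=\tfrac12(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1),\qquad S_z\equiv Z=\tfrac12(\hat n_2-\hat n_1).$$

Up to a constant, $\hat H=2JK$ with

$$K=-S_x+uZ^2,\qquad u=\frac{U'}{2J},\qquad U'=U-V .\tag{2}$$

We set $\hbar=1$ and use the time $\tau=2Jt$. The Fock state $|m\rangle$ has $Z=m$ and population difference $d=2m$. The parity $\Pi$ exchanges the wells, $\Pi|m\rangle=|-m\rangle$.

In the Fock basis $K$ is tridiagonal with nonzero off-diagonal entries. Hence its levels $E_0<\dots<E_N$ never cross, and the levels and real eigenvectors $|E_a\rangle$ are analytic for all real $u$. We fix the signs of the eigenvectors at $u=0$. There $|E_a\rangle$ has $a$ bosons in the mode $(\hat a_2-\hat a_1)/\sqrt2$ and the rest in $(\hat a_2+\hat a_1)/\sqrt2$. With $Z_{ab}=\langle E_a|Z|E_b\rangle$, we then have

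$$E_a=a-j,\qquad Z_{a,a+1}=Z_{a+1,a}=\tfrac12\sqrt{(a+1)(N-a)}\qquad(u=0),\tag{3}$$

and all other entries vanish. By continuity, $\Pi|E_a\rangle=(-1)^a|E_a\rangle$ for every $u$. Since $Z$ is odd under $\Pi$, we have $Z_{ab}=0$ whenever $a-b$ is even.

### 2.1 Signs of the matrix elements

**Result 1.** *For every $N$ and every $u\neq0$, $Z_{ab}>0$ whenever $a-b$ is odd.*

The spin commutators give $[K,Z]=iS_y$ and $[K,[K,Z]]=Z+u(ZS_x+S_xZ)$. Substituting $S_x=uZ^2-K$ and taking matrix elements, we get

$$\big[(E_a-E_b)^2+u(E_a+E_b)-1\big]Z_{ab}=2u^2(Z^3)_{ab}.\tag{4}$$

This is an operator form of the cubic oscillator equation obeyed by the mean field imbalance [14].

We first show that no entry is negative for small $|u|$. The entries with $|a-b|=1$ are positive by Eq. (3). For $|a-b|\ge3$ the bracket in Eq. (4) exceeds 4. Suppose that the smallest entry is $-\mu<0$. All entries have modulus at most $j$, so a product of three of them is at least $-j^2\mu$. Equation (4) then gives $\mu\le\frac12u^2(N+1)^2j^2\mu$, which is impossible for small $|u|$.

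Next, suppose that $u\neq0$ and that no entry is negative. Join $a$ and $b$ by an edge when $Z_{ab}>0$. This graph is connected. Indeed, a component spans a subspace invariant under $Z$ and $K$. Such a subspace is spanned by Fock states, because $Z$ is nondegenerate, and the hopping then forces it to contain all of them.

If a path of three edges joins $a$ to $b$, then $(Z^3)_{ab}>0$, and Eq. (4) forces $Z_{ab}\ne0$. Repeating this, every path of odd length can be shortened to one edge. Thus all entries with odd $a-b$ are strictly positive.

The set of $u>0$ for which Result 1 holds is therefore nonempty. It is open by continuity, and closed in $(0,\infty)$ by the last two paragraphs. So it is the whole half line. The same argument applies to $u<0$. ∎

### 2.2 Independence of the level spacings

**Result 2.** *Let $l_0,\dots,l_N$ be integers, not all zero, with $\sum_al_a=0$. Then $F_l(u)=\sum_al_aE_a(u)$ has finitely many real zeros, all of them algebraic. In particular, the $N$ level spacings are linearly independent over the rationals when $u$ is transcendental.*

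We first show that the perturbation series has the form

$$-E_a=\sum_{r\ge0}u^rp_r(k),\qquad k=j-a,\tag{5}$$

where $p_r$ is a polynomial with rational coefficients and degree *exactly* $r+1$.

Put $X=S_x$ and $A_\pm=S_z\mp iS_y$. Then $[X,A_\pm]=\pm A_\pm$, $[A_+,A_-]=2X$ and

$$-K=X-\tfrac u4(A_++A_-)^2 .$$

Consider formal series $X+\sum_{r\ge1}u^rV_r$, in which $V_r$ is a polynomial of degree at most $r+1$ in $X,A_\pm$. A commutator lowers the total degree by one. So conjugation by $\exp(u^rW)$, with $\deg W\le r+1$, preserves this form, keeps the lower orders and adds $[W,X]$ to $V_r$.

The commutator with $X$ multiplies $A_+^pA_-^qX^s$ by $p-q$. We may thus remove all monomials with $p\ne q$, order by order, using rational coefficients. The resulting normal form is diagonal. On the state with $X=k$,

$$A_+^pA_-^p=\prod_{i=0}^{p-1}\big[j(j+1)-(k-i)(k-i-1)\big]=(-k^2)^p+\text{lower powers of }k .$$

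This proves Eq. (5) with $\deg p_r\le r+1$. Let $\lambda_r$ be the coefficient of $k^{r+1}$ in $p_r$.

To find $\lambda_r$, keep only the part of degree $r+1$ at order $u^r$, and substitute

$$X\to x,\qquad A_\pm\to ix\,e^{\pm i\varphi}.$$

Commutators become brackets $\{f,g\}=i(\partial_\varphi f\,\partial_xg-\partial_xf\,\partial_\varphi g)$, as one checks on the three generators. The operator $-K$ becomes $x+ux^2\cos^2\varphi$, and its normal form becomes $\sum_r\lambda_ru^rx^{r+1}$.

We now invert the action integral, as is customary for classical normal forms (see, e.g., [15]). For a formal series $f=x+O(u)$, solve $f(x,\varphi)=e$ for $x(e,\varphi)$, and let $I(e)$ be its average over $\varphi$. A variation $\delta f=\{w,f\}$ gives

$$\delta x=-\frac{\{w,f\}}{\partial_xf}=-i\frac{d}{d\varphi}\,w\big(x(e,\varphi),\varphi\big),$$

which has zero average. The conjugations therefore leave $I(e)$ unchanged.

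For the normal form, $I(e)$ is the inverse of the series $e=\sum_r\lambda_ru^rI^{r+1}$. For $f=x+ux^2\cos^2\varphi$, expanding the root of the quadratic and averaging gives

$$I(e)=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^2\Big(-\frac u4\Big)^ne^{n+1}.\tag{6}$$

Hence $\lambda_r=(-1/4)^rR_{r+1}$, where $R(s)=\sum_{n\ge1}R_ns^n$ is defined by

$$s=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^2R(s)^{n+1}.$$

This series is known in combinatorics. Bousquet-Mélou and Elvey Price proved ([16], Theorem 1.2) that

$$R(s)=s-2s^2-4\sum_{n\ge1}\nu_ns^{n+2},\tag{7}$$

where $\nu_n$ is the number of rooted planar Eulerian orientations with $n$ edges. A directed cycle is such an orientation, so $\nu_n\ge1$ and no $\lambda_r$ vanishes. The first values are $\lambda_r=1,\frac12,-\frac14,\frac5{16}$.

Suppose now that $F_l$ vanishes identically. Then $\sum_al_ap(j-a)=0$ for $p=1,p_0,p_1,\dots$. These span all polynomials, so $l=0$, contrary to the assumption.

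Finally, the characteristic polynomial of $K$ has coefficients in $\mathbb Q[u]$. Thus $F_l$ satisfies $\Gamma(u,F_l(u))=0$ for some nonzero polynomial $\Gamma(u,y)$ with rational coefficients. As $F_l$ is analytic and not identically zero, we may divide out powers of $y$ and assume $\Gamma(u,0)\not\equiv0$. Every zero of $F_l$ is a root of $\Gamma(u,0)$. ∎

## 3 Physical observables and results

For a normalized initial state $\psi=\sum_a\psi_a|E_a\rangle$, the fraction of bosons in the right well is

$$P_R=\frac12+\frac{\langle Z\rangle}{N},\qquad\langle Z\rangle=\sum_{a,b}\psi_a^*\psi_bZ_{ab}\,e^{i(E_a-E_b)\tau}.\tag{8}$$

Define

$$M=\sum_{a,b}|\psi_a|\,Z_{ab}\,|\psi_b|,\qquad P_{\max}=\frac12+\frac MN .\tag{9}$$

**Result 3.** *For every $N$, $\psi$ and $u$, one has $1-P_{\max}\le P_R(t)\le P_{\max}$. If $u$ is transcendental, then*

$$\sup_{t\ge0}P_R(t)=P_{\max},\qquad\inf_{t\ge0}P_R(t)=1-P_{\max}.\tag{10}$$

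*Moreover, given $N$ and $\varepsilon>0$, Eq. (10) holds to within $\varepsilon$ for all but finitely many real $u$.*

The bounds follow from $Z_{ab}\ge0$. They are attained by the states with components $|\psi_a|$ and $(-1)^a|\psi_a|$. Thus

$$M=\max_D\langle D\psi|Z|D\psi\rangle,\tag{11}$$

where $D$ runs over the unitaries that are diagonal in the energy basis.

It remains to show that the phases $\theta_a=(E_a-E_0)\tau$, $a=1,\dots,N$, come close to any prescribed point $\theta^*$ of the torus. An error of at most $\varepsilon$ in each phase changes $P_R$ by at most $\varepsilon$. By the Weierstrass theorem, there is a real trigonometric polynomial $B(\theta)$ with positive mean that is negative outside the $\varepsilon$-neighbourhood of $\theta=0$.

Each nonconstant Fourier mode of $B(\theta(\tau)-\theta^*)$ oscillates with some frequency $F_l(u)$. By Result 2, none of these finitely many frequencies vanishes, unless $u$ lies in a finite set of algebraic numbers depending only on $N$ and $\varepsilon$. Outside this set the time average of $B(\theta(\tau)-\theta^*)$ is positive. So $\theta(\tau)$ enters the $\varepsilon$-neighbourhood of $\theta^*$. ∎

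### 3.1 Which Fock states accumulate

**Result 4.** *Let the initial state be a Fock state with $0<|d|<N$. Then $M>|d|/2$ for every $u\ne0$. Hence, for every transcendental $u$, the fuller well at some time exceeds its initial population. In a compact interval not containing $u=0$, this fails for at most finitely many $u$.*

The components $c_a=\langle E_a|m\rangle$ are real, and $m=\sum_{a,b}c_ac_bZ_{ab}$. Since $m\neq0$, the even and odd parts of $|m\rangle$ are both nonzero.

Suppose that $M=|m|$. By Result 1, all nonzero products $c_ac_b$ with $a$ even and $b$ odd then have the same sign. So the nonzero even components share one sign, and the nonzero odd components share one sign. The vector with components $|c_a|$ is therefore $\pm|m\rangle$ or $\pm|-m\rangle$.

On the other hand, $Z_{ab}$ is a nonnegative irreducible matrix. By the Perron-Frobenius theorem its top eigenvector $|j\rangle$ has strictly positive components, up to an overall sign. It cannot be orthogonal to the vector $(|c_a|)$. Hence $|m|=j$, which was excluded. The remaining statements follow from Result 3 and the continuity of $M$ in $u$. ∎

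The excluded states cannot accumulate. For $d=0$ one has $M=0$. For $|d|=N$ one has $M=j$, so that at transcendental $u$ the transfer between the wells becomes arbitrarily complete.

At strong coupling the accumulation is small. In every state $D|m\rangle$ we have $\langle K\rangle=um^2$, so $u(\langle Z^2\rangle-m^2)=\langle S_x\rangle$ and

$$M^2\le m^2+\frac{N}{2|u|}.$$

### 3.2 Weak coupling

By Result 3, as $u\to0$ through any nonzero values, $\sup_tP_R$ tends to the value of $P_{\max}$ at $u=0$. Take $d>0$, with $n=(N-d)/2$ bosons in the left well. Expanding the free eigenstates in Fock states gives

$$c_a=2^{-N/2}\binom Na^{1/2}\binom Nn^{-1/2}Q_n(a).$$

Here the Krawtchouk polynomial $Q_n(a)$ is the coefficient of $s^n$ in $(1-s)^a(1+s)^{N-a}$. With Eq. (3) we obtain

$$\lim_{u\to0,\;u\neq0}\ \sup_tP_R=\frac12+\frac{1}{2^N\binom Nn}\sum_{a=0}^{N-1}\binom{N-1}{a}\big|Q_n(a)Q_n(a+1)\big| .\tag{12}$$

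Without the absolute values, the right side equals $P_R(0)$. The zeros of $Q_n$ are simple and lie in $(0,N)$, and there is an integer strictly between any two of them ([17], Theorems 3.3.1 and 3.41.2). So some product in Eq. (12) is negative exactly when $Q_n$ has a noninteger zero. This is the criterion for the accumulation to survive the limit $u\to0$. The first cases are as follows.

| Initial populations (right, left) | $P_R(0)$ | Eq. (12) |
|---|---|---|
| (2,1) | 2/3 | 5/6 |
| (3,1) | 3/4 | 3/4 |
| (3,2) | 3/5 | 4/5 |
| (4,1) | 4/5 | 7/8 |
| (4,2) | 2/3 | 37/48 |
| (5,1) | 5/6 | 5/6 |

The first three rows account for the observations of [5]. The state (3,1) is exceptional because the zero $N/2$ of $Q_1$ is an integer. The rows (4,1) and (4,2) show that neither a difference of unity nor an odd $N$ is required.

For $d=1$ the sum can be evaluated. The duality relation $\binom NaQ_n(a)=\binom NnQ_a(n)$ gives

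$$\sum_a\binom NaQ_n(a)s^a=\binom Nn(1+s)(1-s^2)^n .$$

Hence $c_ac_{a+1}$ has the sign $(-1)^a$. Using Eq. (3), we find at $u=0$

$$M=2\sum_a(-1)^ac_ac_{a+1}Z_{a,a+1}=\langle\tfrac12|\Pi[S_x,Z]|\tfrac12\rangle=\langle-\tfrac12|S_x|\tfrac12\rangle=\frac{N+1}4 .$$

So for every odd $N$,

$$\lim_{u\to0,\;u\neq0}\ \sup_tP_R=\frac34+\frac1{4N}.\tag{13}$$

### 3.3 Waiting times

In this subsection $N$ is fixed, $u$ is any small nonzero number, and the constants in the error terms depend on $N$. First order perturbation theory gives

$$E_{a+1}-E_a=1+u\big(j-\tfrac12-a\big)+O(u^2),$$

while the eigenvectors change by $O(u)$.

For $d=1$, let $\tau$ be a multiple of $\pi$ within $2\pi$ of $\pi/|u|$. Then $\cos[(E_{a+1}-E_a)\tau]=\pm(-1)^a+O(u)$, with opposite signs for consecutive multiples. The value (13) is thus reached, up to $O(u)$, already at $t\approx\pi/|U'|$.

Up to a phase and a free rotation, the evolution at this time is $(1\pm i\Pi)/\sqrt2$ to leading order. This is a fractional revival of the kind described in [18,19], and it superposes the initial state with its mirror image. For $d=1$ the two are one hop apart, so their superposition carries a current of order $N$.

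Other states may need longer. For (4,1) the same expansion gives

$$\langle Z\rangle=\frac{30\cos2u\tau+24\cos u\tau-6}{32}\,\cos\tau+O(|u|+u^2\tau).$$

The envelope lies between $-6/5$ and the initial value $3/2$. The rise to $P_R=7/8$ therefore requires a time of order at least $u^{-2}$. It is not visible on the first revival scale, which is consistent with its absence in [5].

In general, *every initial state comes within $O(u)$ of $P_{\max}$ at some time $\tau=O(|u|^{1-N})$.* To see this, note that the vectors

$$v_r=\big(p_r(j)-p_r(j-a)\big)_{a=1,\dots,N},\qquad 0\le r<N,$$

form a rational basis of $\mathbb R^N$, since $\deg p_r=r+1$. Choose $C>0$ with $Cv_r\in2\pi\mathbb Z^N$ for all these $r$, and write the required phases as $\sum_r\xi_rv_r$. For $r=N-1,\dots,0$ in turn, choose $0\le\tau_r\le C|u|^{-r}$ such that

$$(\tau_{N-1}+\dots+\tau_r)u^r\equiv\xi_r\pmod C .$$

Let $\tau=\sum_r\tau_r$. The terms $\tau_{r'}$ with $r'<r$ disturb the $r$-th congruence only by $O(u)$. The orders $r\ge N$ in Eq. (5) contribute $O(\tau u^N)=O(u)$. Hence all phases are correct to $O(u)$.

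## 4 Admixture of states

Result 3 also covers superpositions of Fock states. Write the initial state as $\cos\vartheta\,\psi^++e^{i\kappa}\sin\vartheta\,\psi^-$, with normalized $\psi^\pm$ of parity $\pm1$. Then

$$M=|\sin2\vartheta|\sum_{a\ \rm even}\ \sum_{b\ \rm odd}|\psi^+_a|\,Z_{ab}\,|\psi^-_b| .\tag{14}$$

The range of the population does not depend on $\kappa$. By Result 1, the double sum is positive for $u\neq0$. So at transcendental $u$ the population is frozen if and only if the state has a definite parity. The response to a small admixture of the other parity is linear in its amplitude.

For two bosons, take $\psi=\beta|1\rangle+\gamma|0\rangle+\delta|-1\rangle$ and put $\sigma_\pm=(\beta\pm\delta)/\sqrt2$. Define $\chi\in(0,\pi/2)$ by $\cot2\chi=u/2$. Diagonalizing the even block gives $Z_{01}=\sin\chi$ and $Z_{12}=\cos\chi$, so that

$$M=2|\sigma_-|\Big(\sin\chi\,|\gamma\cos\chi+\sigma_+\sin\chi|+\cos\chi\,|\sigma_+\cos\chi-\gamma\sin\chi|\Big).$$

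For the admixture $(\beta,\gamma,\delta)=(\sqrt{0.1},\sqrt{0.9},0)$ considered in [5], $P_R(0)=0.55$. At weak coupling $P_{\max}$ tends to $\frac12+0.15\sqrt2\approx0.71$.

## 5 The limit of large $N$

We now fix $d\ne0$ and let $N\to\infty$ through integers of the same parity as $d$, with

$$uN=\frac{U'N}{2J}\to\Lambda .$$

The rotation $e^{i\pi Z}$ maps $K(u)$ to $-K(-u)$ and preserves $Z$ and the Fock states up to phases. By Eq. (11), $M$ is even in $u$, so we take $\Lambda\ge0$.

The classical energy on the unit sphere $\Omega=(x,y,z)$ is $h=-x+\Lambda z^2/2$. The equations of motion are

$$\dot x=-\Lambda yz,\qquad\dot y=z+\Lambda xz,\qquad\dot z=-y .$$

On the level $h=e$ with $|e|<1$, one has $\dot z^2=1-z^2-(\Lambda z^2/2-e)^2$. Thus $z$ oscillates periodically between $\pm\zeta(e)$, where

$$\zeta(e)^2=\frac{2(1-e^2)}{1-\Lambda e+\sqrt{1-2\Lambda e+\Lambda^2}} .\tag{15}$$

**Result 5.** *For every fixed $d\neq0$ and every $\Lambda\ge0$,*

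$$P_{\max}\longrightarrow\frac12+\frac{L_d}2,\qquad L_d=\frac1\pi\int_0^\pi|\sin d\varphi|\;\zeta(-\cos\varphi)\,d\varphi>0 .\tag{16}$$

*For $d=1$ the limit is*

$$\lim_{N\to\infty}P_{\max}=\begin{cases}\dfrac34,&\Lambda\le1,\\[2ex]\dfrac12+\dfrac1{2\pi}\left[\arcsin\dfrac1{\sqrt\Lambda}+\dfrac{(5\Lambda-2)\sqrt{\Lambda-1}}{3\Lambda^2}\right],&\Lambda>1 .\end{cases}\tag{17}$$

By Result 3, this is the limit of $\sup_tP_R$ whenever the couplings $u$ are transcendental.

**Classical correspondence.** We need a few standard properties of coherent state quantization [20,21], and we include the short derivations. For a continuous function $f$ on the sphere, let

$$T(f)=(N+1)\int f(\Omega)\,|\Omega\rangle\langle\Omega|\,\frac{d\Omega}{4\pi},$$

where $|\Omega\rangle$ are the spin coherent states. Then $T(1)=1$, $\|T(f)\|\le\max|f|$, and [20]

$$T(\Omega_\alpha)=\frac{S_\alpha}{j+1},\qquad T(\Omega_\alpha^2)=\frac{2S_\alpha^2+j+1}{(j+1)(2j+3)} .$$

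These formulas show that

$$(N+1)\int\Big(\frac{S_\alpha}j-\Omega_\alpha\Big)|\Omega\rangle\langle\Omega|\Big(\frac{S_\alpha}j-\Omega_\alpha\Big)\frac{d\Omega}{4\pi}$$

has norm $O(1/N)$. The Cauchy-Schwarz inequality then gives

$$\|(S_\alpha/j)\,T(f)-T(\Omega_\alpha f)\|\le{\rm const}\cdot N^{-1/2}\max|f| ,\tag{18}$$

and the same bound holds for the opposite order. We draw three consequences, writing $o(1)$ for operators whose norm tends to zero.

(a) For continuous $F$, both $F(K/j)T(f)$ and $T(f)F(K/j)$ equal $T(F(h)f)+o(1)$. For polynomial $F$ this follows by iterating Eq. (18). The general case follows by uniform approximation, since $K/j$ is bounded uniformly in $N$.

(b) For fixed $m$ and $m'$,

$$\langle m'|T(f)|m\rangle\to\frac1{2\pi}\int_0^{2\pi}f(\cos\varphi,\sin\varphi,0)\,e^{-i(m'-m)\varphi}\,d\varphi .$$

Indeed, on fixed Fock states $(S_x\pm iS_y)/j$ tend to the unit shifts and $Z/j$ tends to zero. With Eq. (18) this proves the claim for polynomial $f$, and uniform approximation extends it to continuous $f$.

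(c) Let $g$ be a real polynomial and $G=j\,g(K/j)$. Then

$$e^{iG}(Z/j)e^{-iG}=T(z\circ\Phi_1)+o(1),$$

where $\Phi_s$ moves each point along its classical orbit for the time $s\,g'(h)$.

To prove this, use the covariance $i[S_\alpha,T(f)]=T(\mathcal L_\alpha f)$, where $\mathcal L_\alpha$ generates rotations. The Leibniz rule and Eq. (18) give $i[G,T(f)]=T(\mathcal Df)+o(1)$, uniformly for $f$ with bounded first derivatives. Here $\mathcal D=g'(h)(-\mathcal L_x+\Lambda z\mathcal L_z)$ is the generator of $\Phi_s$. So the $s$-derivative of $e^{i(1-s)G}T(z\circ\Phi_s)e^{-i(1-s)G}$ is $o(1)$ on $[0,1]$. Integrating gives (c).

**Lower bound.** In Eq. (11) choose $D=e^{-iG}(1+i\Pi)/\sqrt2$. Since $e^{iG}Ze^{-iG}$ is odd under $\Pi$, the diagonal terms cancel and

$$M\ge-\,{\rm Im}\,\langle m|e^{iG}Ze^{-iG}|-m\rangle .$$

Let $z(\tau;\varphi)$ be the classical solution starting at $(\cos\varphi,\sin\varphi,0)$, whose energy is $e=-\cos\varphi$. It is odd in $\varphi$, because $(x,y,z)\to(x,-y,-z)$ is a symmetry of the motion. From (b) and (c),

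$$\liminf\frac Mj\ge\frac1\pi\int_0^\pi z\big(g'(-\cos\varphi);\varphi\big)\sin d\varphi\;d\varphi .$$

For almost every $\varphi\in(0,\pi)$, let $\tau^*(e)$ be the first positive time at which $z=\zeta(e)\,{\rm sgn}(\sin d\varphi)$. This function is measurable, so we can choose polynomials $g'$ converging to it almost everywhere. Since $|z|\le1$, dominated convergence gives $\liminf M/j\ge L_d$.

**Upper bound.** Let $f_\pm$ be positive continuous functions with $f_+(h)f_-(h)\ge|z|$ on the sphere. By (a),

$$\big\|f_+(K/j)^{-1}(Z/j)\,f_-(K/j)^{-1}\big\|\le1+o(1).$$

Put $\psi^\pm=(|m\rangle\pm|-m\rangle)/2$. Every $D$ in Eq. (11) commutes with $K$ and $\Pi$, so

$$\frac{2\,{\rm Re}\langle D\psi^+|Z|D\psi^-\rangle}{j}\le(1+o(1))\Big(\|f_+(K/j)\psi^+\|^2+\|f_-(K/j)\psi^-\|^2\Big).$$

The maximum of the left side over $D$ is $M/j$. By (a) and (b),

$$\limsup\frac Mj\le\frac1{2\pi}\int_0^\pi\Big[f_+^2\,(1+\cos d\varphi)+f_-^2\,(1-\cos d\varphi)\Big]d\varphi,\tag{19}$$

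with $f_\pm$ evaluated at $e=-\cos\varphi$.

For small $\eta>0$, take $f_\pm^2=w\rho^{\pm1}$ on $[-1,1]$, with

$$\rho=\left(\frac{1-\cos d\varphi+\eta}{1+\cos d\varphi+\eta}\right)^{1/2}.$$

Here $w$ is continuous, equals $\zeta+\eta$ on $[-1,1-\eta]$, lies between $\zeta+\eta$ and $1+\eta$ on $[1-\eta,1)$, and equals $1+\eta$ at $e=1$. Extend $f_\pm$ by constants outside $[-1,1]$. Then $f_+(h)f_-(h)=w(h)\ge|z|$, as required.

The bracket in Eq. (19) is at most $2w\sqrt{(1+\eta)^2-\cos^2d\varphi}$. Letting $\eta\to0$ gives $\limsup M/j\le L_d$. This proves Eq. (16).

**Evaluation for $d=1$.** We have $\pi L_1=\int_{-1}^1\zeta(e)\,de$, which equals $\pi/2$ at $\Lambda=0$. For $\Lambda>0$, the substitution $\sqrt{1-2\Lambda e+\Lambda^2}=1+\Lambda s$ turns Eq. (15) into $\zeta^2=1-s^2$, and

$$\pi L_1=\int_{s_0}^1(1+\Lambda s)\sqrt{1-s^2}\,ds .$$

Here $s_0=-1$ for $\Lambda\le1$ and $s_0=1-2/\Lambda$ for $\Lambda>1$. Integration gives Eq. (17). ∎

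Thus an initial excess of a fixed number of bosons, however large $N$ is, produces an excess proportional to $N$. For a single boson, the limiting maximum does not depend on the interaction up to $\Lambda=1$, where the mean field dynamics bifurcates [4,22]. For large $\Lambda$ it behaves as $\frac12+\frac{4}{3\pi\sqrt\Lambda}$. For $d=2$ and $\Lambda\to0$ the limit is $\frac12+\frac2{3\pi}\approx0.71$, so even particle numbers show an effect of comparable size.

## 6 Conclusions

We have obtained the exact range of the well population in the two-site BHM, Eqs. (9) and (10), for all particle numbers, all pure initial states and all transcendental couplings. At these couplings, accumulation is a property of every Fock state with unequal, nonzero populations. A difference of unity is distinguished by its speed: at weak coupling its maximum $3/4+1/(4N)$ is reached already at $t\approx\pi/|U'|$. For large $N$ the accumulation is macroscopic at every finite $\Lambda$, with the size given by Eq. (16).

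Three questions remain open. We have not identified the nonzero algebraic couplings, if any, at which the accumulation fails. We have bounded the waiting time only at weak coupling and fixed $N$, and in Section 5 it may be far too long for experiments. Finally, Eq. (16) does not cover differences $d$ that grow with $N$, although Results 3 and 4 apply to them.
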